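\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{reduction}{Reduction}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The Price of a Single Pass: Random-Order Streams and $p$-Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm finds a $p$-approximate maximum weight independent set in any $p$-system. To do so, it inspects the elements by decreasing weight. Recent works ask how much of this guarantee survives when the elements are read once, in a uniformly random order, using memory that is near-linear in the rank. In polynomial time, the best ratio we know of is $\frac{e}{e-1}\cdot p$ (Aggarwal, 2026).

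We show that the optimal ratio is $p+1$, up to an additive error smaller than $2/p$. This follows from two results:
(1) A polynomial time algorithm with ratio $(1+\eps)(p+1)$. It runs greedy repeatedly, and discounts each stored element according to how recently it arrived.
(2) A lower bound above $p+1-2/p$ for every $p\ge2$. It holds even for algorithms that store a small constant fraction of the stream and make $2^{cr}$ independence queries, where $r$ bounds the rank and $c>0$ is a small constant.

The extra unit is caused by limiting time and memory together. When our algorithm is allowed a final exhaustive search, its ratio drops to $(1+\eps)\bigl(p+\frac{2}{p+2}\bigr)$.
\end{abstract}

\section{Introduction}

In the \textsc{Maximum Weight Independent Set} problem, one is given weighted elements and a family of feasible sets, and has to find a feasible set of largest weight. Many natural families are \emph{$p$-systems}. Examples include intersections of $p$ matroids and matchings in $p$-uniform hypergraphs. For such families the offline problem is well understood. The greedy algorithm achieves a ratio of $p$~\cite{J76,KH78}, and a better ratio requires exponentially many independence queries~\cite{BV14}.

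Large inputs motivate algorithms that read the elements once and keep only a few of them. When an adversary chooses the order, such algorithms lose a factor of $\Omega(p^2)$. Buchbinder, Feldman, Liu and Sarkar~\cite{BFLS26} proved this bound, and showed that a random order allows a ratio of about $2p$ in polynomial time. Aggarwal~\cite{A26} improved the ratio to about $1.582p$. He also showed that ratios below $p$ require memory linear in the length of the stream, and asked for the best coefficient of $p$. What, then, does a single random pass cost in comparison with offline greedy?

We answer this question for linear objectives, including the additive term. The best coefficient of $p$ is $1$, and the cost of a single pass is an additive term that tends to $1$ as $p$ grows. Both our bounds come from the same phenomenon. An algorithm may be able to recognize a valuable element only after it has collected other valuable elements, and these take time to arrive.

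\section{Preliminaries}

For a set $S$ and an element $e$, we write $S+e$ for $S\cup\{e\}$. We also write $(x)_+$ for $\max\{x,0\}$.

\subsection{$p$-systems}

An \textsf{independence system} on a ground set $\cN$ is a non-empty family $\cI\subseteq2^{\cN}$ that is closed under taking subsets. Its members are called \emph{independent}, and its \emph{rank} is the largest size of a member. An element $e$ is \emph{addable} to $S$ if $e\notin S$ and $S+e\in\cI$. A \emph{basis} of $U\subseteq\cN$ is an inclusion-wise maximal independent subset of $U$.

\begin{definition}[$p$-system]
An independence system is a \textsf{$p$-system} if $|Y|\le p|X|$ for every $U\subseteq\cN$, every basis $X$ of $U$ and every independent $Y\subseteq U$.
\end{definition}

Consider a sequence of $h$ distinct elements, called \emph{picks}, that together form an independent set. Suppose they carry \emph{priorities} $\lambda_1\ge\dots\ge\lambda_h>0$, and let $S_t$ be the set of the first $t$ picks. The \textsf{blocking level} $b(e)$ of an element $e$ with $\{e\}\in\cI$ is $\lambda_t$, where $t$ is the first index such that $e$ is not addable to $S_t$. If there is no such index, then $b(e)=0$. In particular, the blocking level of a pick is its own priority. The following is the standard analysis of greedy.

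\begin{lemma}\label{lem:charge}
In a $p$-system, every independent set $O$ obeys $\sum_{o\in O}b(o)\le p\sum_{t=1}^h\lambda_t$.
\end{lemma}
\begin{proof}
Let $O_t$ contain the elements of $O$ that are not addable to $S_t$. Then $S_t$ is a basis of $S_t\cup O_t$, so $|O_t|\le pt$. Setting $\lambda_{h+1}=0$,
\[
\sum_{o\in O}b(o)=\sum_{t=1}^h(\lambda_t-\lambda_{t+1})|O_t|\le p\sum_{t=1}^h t(\lambda_t-\lambda_{t+1})=p\sum_{t=1}^h\lambda_t\enspace.\qedhere
\]
\end{proof}

\subsection{Input representation}

A $p$-system need not have a short description, so it is accessed through an oracle.

\begin{definition}
An \textsf{independence oracle} behaves as follows.\\
\textsf{Input:} A set $S$ of elements that the algorithm currently stores.\\
\textsf{Output:} Whether $S\in\cI$.
\end{definition}

\subsection{Techniques}

Following~\cite{BFLS26,A26}, our algorithm builds a sequence of greedy solutions, called seeds. It stores an arriving element if some earlier seed would have benefited from it. An optimal element may pass the filter of a seed and still be absent from memory, because it has not arrived yet or because it was discarded earlier. These absent elements account for the loss relative to offline greedy.

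Our new ingredient is a discount. An element that has been stored for a fraction $a$ of the stream competes with only about $1-e^{-pa}$ of its weight. If it is picked anyway, its undiscounted weight yields a surplus. We show that the expected surplus of an optimal element covers the damage caused by its absence, once the element has been recognizable for a while. The uncovered damage decays exponentially with that time, so it is small for some seed.

For the lower bound, we arrange the elements in levels. The valuable elements of a level look like all the others, unless the query also contains an almost full solution for the heavier levels. Thus, the algorithm has to discover the levels in order, and the stream ends before it discovers the last one.

\section{Model and results}

Picture a committee that reads applications once and has room for a short list. It may test any group on the list for compatibility. However, an application that leaves the list is gone, even if a later arrival would have made it attractive.

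Formally, an instance consists of a $p$-system $(\cN,\cI)$ with $n$ elements, where $p$ is a positive integer, and of non-negative weights $w$. The algorithm knows $n$, $p$ and an upper bound $r$ on the rank. The elements arrive in a uniformly random order, each with its weight. The algorithm may store the arriving element and may discard stored ones. A discarded element cannot be recovered. The current element counts as stored, and the output must be an independent set of stored elements.

Let $\opt$ be the maximum weight of an independent set. An algorithm has \textsf{ratio} $\alpha$ if the expected weight of its output is at least $\opt/\alpha$ on every instance. The bounds on memory and queries below refer to every execution.

\subsection{Our results}

Our first result is an algorithm.

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1]$, there is a one-pass algorithm with ratio $(1+\eps)(p+1)$. It stores $O(rp^2\eps^{-4}\log^2(2rp/\eps))$ elements, and its running time is polynomial in $n$, $r$, $p$ and $1/\eps$.
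\end{theorem}

For every $p\ge2$, the ratio $p+1$ is smaller than the ratio $\frac{e}{e-1}p$ of~\cite{A26}. Our main result shows that the additive term is asymptotically optimal.

\begin{theorem}\label{thm:lower}
For every integer $p\ge2$ and every $\eps>0$, there is a constant $c>0$ such that the following holds for infinitely many $r$ and every $n\ge r/c$. If a one-pass algorithm stores at most $cn$ elements and makes at most $2^{cr}$ queries, then its ratio is at least
\[
p+\frac{p(p-1)}{p^2+p+1}-\eps\enspace.
\]
This holds even if it has unlimited auxiliary memory and unlimited computation between queries.
\end{theorem}

Note that $\frac{p(p-1)}{p^2+p+1}>1-\frac2p$. Hence, taking $n=r^2$, we get that the best ratio of polynomial time algorithms with memory near-linear in $r$ lies between $p+1-2/p$ and $p+1$. We do not determine it exactly for a fixed $p$. For $p=2$, for example, it lies between $16/7$ and $3$.

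The restriction on the number of queries cannot be dropped.

\begin{theorem}\label{thm:exhaustive}
With the memory of Theorem~\ref{thm:upper} and $2^{O(r\log(2rp/\eps))}$ additional time, one can achieve a ratio of $(1+\eps)\bigl(p+\frac2{p+2}\bigr)$.
\end{theorem}

For every $p\ge3$ and small enough $\eps$, this ratio is below the bound of Theorem~\ref{thm:lower}. For every $p\ge2$, it improves on the ratio $p+\frac1{e-1}$ obtained by~\cite{A26} using exhaustive search.

\subsection{Related results}

\paragraph{Streaming under $p$-system constraints.}
The closest works are~\cite{BFLS26} and~\cite{A26}. They also treat submodular objectives, which our algorithm does not. From~\cite{BFLS26} we take the construction of a seed from $r$ small samples and the geometric rounding that bounds the memory. From~\cite{A26} we take the idea of keeping all the filters active, and the comparison with a run that omits one optimal element. For matroid $p$-parity and $p$-exchange systems, Aggarwal obtains a ratio of $p/(1-e^{-p})+\eps$. For large $p$, Theorem~\ref{thm:lower} therefore separates these classes from general $p$-systems.

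Our comparisons refer to the version of~\cite{A26} named in the bibliography. Another version, titled \emph{Submodular Maximization over $p$-Systems in One Random Pass}, contains a negative result for linear objectives on general $p$-systems, apparently without any restriction on computation. We have seen only an excerpt of it, and so we claim no priority for the bare fact that the ratio $p$ is unattainable. By Theorem~\ref{thm:exhaustive}, a bound that allows unrestricted computation cannot exceed $p+\frac2{p+2}$.

\paragraph{Greedy on a random sample.}
Filtering the input through a solution computed on a sample appears in Kumar, Moseley, Vassilvitskii and Vattani~\cite{KMVV15}. Charging the elements missed by a sampled greedy run to the elements it picks is familiar from Korula and P\'al~\cite{KP09}, Feldman and Izsak~\cite{FI17} and Feldman, Harshaw and Karbasi~\cite{FHK17}. Exponential discounts of weights are used in online matching~\cite{AGKM11}.

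\paragraph{Oracle lower bounds.}
Hiding a large independent set among smaller ones is the standard way to bound the number of queries from below~\cite{BV14,FHK17}. We use it within each level of our construction. The interaction between the levels is what raises the bound above $p$.

\section{Discounted greedy (Theorems~\ref{thm:upper} and~\ref{thm:exhaustive})}

Fix the parameters
\[
\eta=\frac{\eps}{20},\qquad J=\Bigl\lceil\frac p\eta\Bigr\rceil,\qquad \delta=\frac{1-\eta}{J},\qquad \theta=\frac{\eta}{(J+1)r},\qquad u=\frac1{1+p\delta}\enspace.
\]
We cut the stream into consecutive \emph{phases}. First come $r$ \emph{samples} for seed $0$. Then, for each $j=1,\dots,J$, come \emph{epoch} $j$ and $r$ samples for seed $j$.

Appendix~\ref{app:reduction} justifies two assumptions. First, the elements choose their phases independently, choosing each epoch with probability $\delta$ and each sample with probability $\theta$. Second, all weights are powers of $1+\eta$. We break ties using a fixed order on the elements.

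A seed is a sequence of picks with priorities. Let $\lambda_1$ be its first priority, or $0$ if it is empty. The seed \textsf{flags} an element $e$ if both of the following hold:
\begin{itemize}
\item $e$ is addable to the set of picks whose priority is at least $w(e)$.
\item $w(e)>\eta\lambda_1/r$.
\end{itemize}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsf{Discounted Greedy}}\label{alg:main}
Let the pool $P$ be empty.\;
\For{$j=0$ \KwTo $J$}{
  If $j\ge1$, add to $P$ every element of epoch $j$ that is flagged by one of the seeds $0,\dots,j-1$.\;
  Let $S^j\gets\varnothing$ and $\lambda_0\gets\infty$.\;
  \For{$t=1$ \KwTo $r$}{
    The \emph{candidates} are the elements of $P$ and of the $t$-th sample of seed $j$ that are addable to $S^j$.\;
    A pool element $e$ that arrived in epoch $i$ has priority $w(e)(1-u^{j-i+1})$.\;
    A sample element $e$ has priority $\min\{w(e),\lambda_{t-1}\}$.\;
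    If there is no candidate, set $\lambda_t\gets0$, end the seed and skip its remaining samples.\;
    Otherwise, add a candidate of highest priority to $S^j$, and let $\lambda_t$ be its priority.\;
  }
}
\Return the heaviest of $S^0,\dots,S^J$.
\end{algorithm}

The priorities within a seed are non-increasing, since a pool candidate of step $t$ was also a candidate of step $t-1$. Moreover, the priority of an element never exceeds its weight. While reading a sample, the algorithm keeps only the best candidate so far. Thus, its memory is dominated by the pool and the $J+1$ seeds. The next lemma is proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:memory}
There is an explicit bound $M=O(rp^2\eps^{-4}\log^2(2rp/\eps))$ such that $|P|\le M$ holds throughout with probability at least $1-\eta/(p+1)$.
\end{lemma}

If the pool ever exceeds $M$, we stop and return the empty set. This costs at most $\eta\cdot\opt/(p+1)$ in expectation. We ignore this rule until the end of the section.

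\subsection{The credit of an optimal element}

Fix an optimal set $O$ and a seed $j$, and let $b$ denote blocking levels in this seed. Define the \textsf{credit} of $o\in O$ by
\[
\phi(o)=b(o)+p\cdot(w(o)-b(o))\cdot\mathbf 1[o\in S^j]\enspace.
\]
Credits are non-negative. The weight of $S^j$ equals the sum of its priorities plus the sum of the non-negative differences $w(e)-b(e)$ over its picks. Hence, Lemma~\ref{lem:charge} gives
\begin{equation}\label{eq:credit}
p\cdot w(S^j)\ge\sum_{o\in O}\phi(o)\enspace.
\end{equation}

To bound the credit of one element $o$, fix the phases of all the other elements. The \textsf{reference run} is the run on these phases with $o$ deleted. Let $d(o)$ be the index of the first reference seed that flags $o$, or $\infty$ if there is none. Let $b^\circ$ be the blocking level of $o$ in reference seed $j$. Neither quantity depends on the phase of $o$.

Suppose $o$ arrives in epoch $i$. If $i\le d(o)$, then $o$ is discarded, and the actual run equals the reference run. If $i>j$, then seed $j$ is complete before $o$ arrives. In both cases $\phi(o)=b^\circ$.

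In the remaining case $o$ enters the pool, where it can change later filters, and thus the pool itself. The next lemma controls this feedback. Informally, $o$ influences only elements whose weight is at most its past priorities, and its priority grows with time.

\begin{lemma}\label{lem:feedback}
Suppose $o$ arrives in epoch $i$, where $d(o)<i\le j$. Let $a=j-i+1$, and let $\pi=w(o)(1-u^a)$ be the priority of $o$ in seed $j$. Then $\phi(o)\ge b^\circ$. If $\pi>b^\circ$, then moreover $\phi(o)\ge b^\circ+p\,w(o)u^a$.
\end{lemma}
\begin{proof}
Let $\tau=w(o)(1-u^{a-1})<\pi$. Whenever $o$ is a candidate in a seed before $j$, its priority is at most $\tau$. We claim that, at the start of every seed $k\le j$, the two runs have the same pool elements of weight above $\tau$, apart from $o$.

This is trivial for $k=0$. Assume it holds up to some $k<j$, and consider seed $k$. As long as the two runs have made the same picks with the same priorities, they have the same candidates of priority above $\tau$. Thus, they make the same picks of priority above $\tau$.

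These picks determine whether an element $e$ with $w(e)>\tau$ is flagged. This is clear for the first condition of flagging. For the second, either $\lambda_1>\tau$ is the same in both runs, or $\lambda_1\le\tau$ in both and the condition holds in both. The same argument applies to the earlier seeds. Hence, epoch $k+1$ adds the same elements of weight above $\tau$ in both runs, apart from $o$. This proves the claim.

Now consider seed $j$, and let $Z$ be the prefix of reference picks whose priority is at least $\pi$. By the claim, the actual seed repeats $Z$ step by step unless it picks $o$. It can pick $o$ in one of these steps only if $o$ is still addable and the reference pick has priority exactly $\pi$. In that event $b^\circ\le\pi$.

Suppose $b^\circ\ge\pi$, so that $o$ is not addable to $Z$. If the actual seed repeats all of $Z$, then $\phi(o)=b^\circ$. Otherwise it picks $o$, and $\phi(o)\ge\pi=b^\circ$.

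Suppose instead that $b^\circ<\pi$. Then $o$ is addable to $Z$, and so $|Z|<r$. If $o$ is not picked in the first $|Z|$ steps, then it is a candidate in the next step. No other candidate of that step has priority at least $\pi$, since it would also be a candidate in the reference run. Thus, $o$ is picked, and $\phi(o)=\pi+p\,w(o)u^a$.
\end{proof}

Define
\[
X_j=\sum_{o\in O}w(o)\Pr[d(o)\le j]
\qquad\text{and}\qquad
Y_j=\sum_{o\in O}w(o)\sum_{d=0}^{j}\Pr[d(o)=d]\cdot u^{j-d}\enspace.
\]
Here $X_j$ is the optimal weight recognized by the time of seed $j$. The quantity $Y_j$ counts the same weight, but forgets it at an exponential rate. The next lemma shows that only $Y_j$ is lost.

\begin{lemma}\label{lem:seed}
For every $j$, \ $p\cdot\bE[w(S^j)]\ge(1-2\eta)\opt-Y_j$.
\end{lemma}
\begin{proof}
Fix $o\in O$ and the phases of the other elements. Write $w=w(o)$ and $d=d(o)$. The element $o$ lands in some epoch with probability $1-\eta$, and then $\phi(o)\ge b^\circ$.

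If $d>j$, then reference seed $j$ does not flag $o$. Thus, either $b^\circ\ge w$, or $w\le\eta\lambda_1/r\le\eta\cdot\opt/r$. In both cases $\bE[\phi(o)]\ge(1-\eta)w-\eta\cdot\opt/r$.

If $d\le j$, let $g=(w-b^\circ)_+$. The condition $\pi>b^\circ$ of Lemma~\ref{lem:feedback} is equivalent to $wu^a<g$. Since $p\delta u^a=u^{a-1}-u^a$, that lemma yields
\[
\bE[\phi(o)]\ge(1-\eta)(w-g)+\sum_{\substack{1\le a\le j-d\\ wu^a<g}}w(u^{a-1}-u^a)\enspace.
\]
We claim that the sum is at least $g-wu^{j-d}$. This is obvious if $g\le wu^{j-d}$. Otherwise, let $a_0$ be the least integer $a\ge0$ with $wu^a<g$. Then $1\le a_0\le j-d$, because $g\le w$. The sum telescopes to $wu^{a_0-1}-wu^{j-d}\ge g-wu^{j-d}$, as claimed. Therefore, $\bE[\phi(o)]\ge(1-\eta)w-wu^{j-d}$.

To finish, average over the phases of the other elements, sum over the at most $r$ elements of $O$, and apply~\eqref{eq:credit}.
\end{proof}

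\subsection{From credits to a good seed}

Let $V$ be the expected weight of the output, and let $\Delta=(1-2\eta)\opt-pV$. Lemma~\ref{lem:seed} shows that $Y_j\ge\Delta$ for every $j$. Hence, a poor output forces the algorithm to keep recognizing new optimal weight.

\begin{corollary}\label{cor:growth}
For every $j$, \ $X_j\ge\Delta\cdot(1+j(1-u))$.
\end{corollary}
\begin{proof}
For $d\le j$ we have $u^{j-d}+(1-u)\sum_{k=d}^{j-1}u^{k-d}=1$. Consequently, $X_j=Y_j+(1-u)\sum_{k<j}Y_k$.
\end{proof}

Since $p\delta\le\eta$, our parameters obey
\begin{equation}\label{eq:rate}
1-u\le\eta\qquad\text{and}\qquad J(1-u)=\frac{p(1-\eta)}{1+p\delta}\ge p(1-2\eta)\enspace.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $X_J\le\opt$. By Corollary~\ref{cor:growth} and~\eqref{eq:rate},
\[
\Delta\le\frac{\opt}{(p+1)(1-2\eta)}\le\frac{(1+4\eta)\opt}{p+1}\enspace.
\]
Substituting the definition of $\Delta$ gives $V\ge(1-8\eta)\opt/(p+1)$. After accounting for the cap on the pool and for the rounding of the weights, the ratio is at most $\frac{1+\eta}{1-9\eta}(p+1)\le(1+\eps)(p+1)$.

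Each arrival requires at most $J+1$ queries, and each step of a seed requires one scan of the pool. Thus, the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exhaustive}]
At the end of the stream, also examine all subsets of $P$ of size at most $r$, and return the heaviest independent set found among them and the seeds. Define $V$ and $\Delta$ for this output. Corollary~\ref{cor:growth} still holds.

An element $o\in O$ enters the pool exactly when it arrives in an epoch $i>d(o)$. Hence, if $\Delta>0$, then
\[
V\ge\bE[w(O\cap P)]=\delta\sum_{j=0}^{J-1}X_j\ge(1-\eta)\Delta\Bigl(1+\frac{(J-1)(1-u)}2\Bigr)\ge(1-4\eta)\Delta\cdot\frac{p+2}2\enspace,
\]
where the last step uses~\eqref{eq:rate}. The resulting upper bound on $\Delta$ is trivial when $\Delta\le0$.

Let $\alpha=p+\frac2{p+2}$. We get $(1-2\eta)\opt=pV+\Delta\le\alpha V/(1-4\eta)$, and so $V\ge(1-6\eta)\opt/\alpha$. With the cap and the rounding, the ratio is at most $\frac{1+\eta}{1-7\eta}\alpha\le(1+\eps)\alpha$.
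\end{proof}

\section{The lower bound (Theorem~\ref{thm:lower})}

The notation of this section is independent of the previous one. Fix $p\ge2$ and a large integer $L$, and let
\[
\eta=\frac1L,\qquad \ell=\frac{p-1}{p(p+2)},\qquad \Lambda=\ell L-(4p+4)>0\enspace.
\]
Let $m$ be a large multiple of $L$. The notation $o(1)$ refers to $m\to\infty$, with $p$ and $L$ fixed. For $1\le i\le L$, let
\[
m_i=m(3L)^{i-1},\qquad s_i=pm_i,\qquad\sigma_i=\eta s_i\enspace.
\]
The rank bound is $r=p\sum_is_i$. Given $n\ge r/c$, let $B=\lfloor n/\sum_im_i\rfloor$. The ratios $r/m$ and $\sum_i m_i/m$ depend only on $p$ and $L$. Therefore, we can choose $c=c(p,L)>0$ so that
\begin{equation}\label{eq:c}
B\ge\max\{p^2,p/\eta\},\qquad cn\le\eta Bm,\qquad 2^{cr}\le e^{\eta^2m/2}\enspace.
\end{equation}

\subsection{The construction}

The ground set has $L$ \emph{levels}. Level $i$ consists of $m_i$ \emph{blocks} of $B$ elements each, and its elements have weight $1/s_i$. Any of the $n$ elements left over belong to no independent set, and we ignore them. The algorithm is told the level and the block of every element. Two further random choices are hidden from it.
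\begin{itemize}
\item Each block is partitioned, uniformly and independently, into $p$ \emph{cells}. Of these, $p-1$ are \emph{small} cells of $p$ elements each. The last cell contains all the other elements of the block. Thus, level $i$ has $s_i$ cells, each of size at least $p$.
\item Each cell is \emph{good} independently with probability $1-\eta$.
\end{itemize}

\begin{definition}
A subset $X$ of level $i$ is called:
\begin{itemize}
\item \textsf{thin}, if $|X|$ exceeds the number of cells that $X$ meets by at most $\sigma_i$.
\item \textsf{balanced}, if $\sum_{K}(|X\cap K|-p)_+\le\sigma_i$, where $K$ ranges over the blocks of level $i$.
\item \textsf{planted}, if $X$ has at most $p$ elements in each good cell, and at most one in each other cell.
\end{itemize}
\end{definition}

Each of these properties is inherited by subsets. Thin sets and balanced sets have size at most $s_i+\sigma_i$, and planted sets have size at most $ps_i$.

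For a set $S$, let $S_i$ be its part in level $i$. The \textsf{deficit} of $S$ before level $i$ is
\[
D_i(S)=\sum_{j<i}\Bigl(1-\frac{|S_j|}{s_j}\Bigr)_+\enspace.
\]
We say that level $i$ is \emph{loose} for $S$ if $D_i(S)>\Lambda$.

\begin{definition}\label{def:system}
A set $S$ is independent if, for every level $i$, the part $S_i$ is thin, or it is planted, or it is balanced and level $i$ is loose for $S$.
\end{definition}

Removing elements can only increase deficits, so this is an independence system. Since $s_i+\sigma_i\le ps_i$, its rank is at most $r$, and every independent set weighs at most $pL$. The proof of the following lemma appears in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:system}
For every choice of the cells and of the good cells, Definition~\ref{def:system} gives a $p$-system.
\end{lemma}

Taking $p$ elements from every good cell gives an independent set. Hence,
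\begin{equation}\label{eq:opt}
\bE[\opt]\ge p(1-\eta)L=p(L-1)\enspace.
\end{equation}

The intuition is as follows. A loose level can be filled with arbitrary elements, but making it loose requires giving up weight $\Lambda$. Any other level can be filled only by finding its small cells. These cannot be detected while the level is loose.

\subsection{Discovering the levels takes time}

Fix an algorithm as in Theorem~\ref{thm:lower}, and fix its random bits. We generate the order by giving each element an independent uniform arrival time in $[0,1]$. The \emph{time} of a query is the arrival time of the latest element, or $0$ if none has arrived. We regard the output as one final query.

The \textsf{plain system} has the same cells as the true system, but none of them is good. By Lemma~\ref{lem:system} it is also a legal instance. All its planted sets are thin.

\begin{lemma}\label{lem:plain}
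With probability $1-o(1)$, the algorithm has the same run on the true system and on the plain system.
\end{lemma}
\begin{proof}
Fix the cells and the arrival times. This determines the run on the plain system, which makes at most $2^{cr}+1$ queries.

The two systems disagree on a query $S$ only if some $S_i$ is planted in the true system but is not thin. Such a part has two or more elements in at least $\sigma_i/p\ge\eta m$ cells, and all these cells must be good. For a fixed $S_i$, this has probability at most $(1-\eta)^{\eta m}\le e^{-\eta^2m}$. A union bound over the queries and the levels completes the proof, by~\eqref{eq:c}.
\end{proof}

From here on we study the run on the plain system. A query $S$ \textsf{probes} level $i$ if $S_1\cup\dots\cup S_{i-1}$ is independent and $D_i(S)\le\Lambda$. A query that probes level $i$ also probes every earlier level.

If level $i$ is ever probed, let $T_i$ be the time of the first query that probes it. For $t\ge T_i$, let $A_i(t)$ consist of the elements of level $i$ that are stored when this query is made or arrive during $(T_i,t]$. Until time $t$, the algorithm cannot use any other element of level $i$ in this query or a later one.

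\begin{lemma}\label{lem:oblivious}
The arrival times and the cells of levels $1,\dots,i-1$ determine whether level $i$ is ever probed. If it is, they also determine $T_i$ and all the sets $A_i(t)$.
\end{lemma}
\begin{proof}
These data determine whether a given query $S$ probes level $i$. Suppose it does not. If $S_1\cup\dots\cup S_{i-1}$ is dependent, then the answer is negative. Otherwise $D_i(S)>\Lambda$, so all of the levels $i,\dots,L$ are loose. Every thin set is balanced, and so the answer is positive exactly when $S_i,\dots,S_L$ are balanced. This condition does not involve cells. Thus, the data determine the whole run, up to and including the posing of the first query that probes level $i$.
\end{proof}

In particular, the cells of level $i$ are independent of $A_i(t)$. The memory is too small to matter, so $A_i(t)$ contains at most about a fraction $t-T_i$ of the level. This gives the next lemma, whose proof is in Appendix~\ref{app:missing}.

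\begin{lemma}\label{lem:missed}
With probability $1-o(1)$, the following holds for every probed level $i$ and every $t\in[T_i,1]$. The fraction of the small cells of level $i$ that are disjoint from $A_i(t)$ is at least
\[
(1-t+T_i)^p-(4p+1)\eta\enspace.
\]
\end{lemma}

Each recently discovered level therefore contributes to the deficit. This limits the rate at which further levels can be discovered.

\begin{lemma}\label{lem:last}
When the event of Lemma~\ref{lem:missed} occurs, level $L$ is never probed.
\end{lemma}
\begin{proof}
Suppose it is probed. Then all the levels are probed, and $T_1\le\dots\le T_L$.

Let $S$ be the first query that probes level $k$, and let $i<k$. Level $i$ is not loose for $S$, so $S_i$ is thin. Moreover, $S_i\subseteq A_i(T_k)$. Small cells form a fraction $1-1/p$ of all cells, and hence
\[
1-\frac{|S_i|}{s_i}\ge\Bigl(1-\frac1p\Bigr)(1-T_k+T_i)^p-(4p+2)\eta\enspace.
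\]
Summing over $i<k$ and using $D_k(S)\le\Lambda$, we obtain
\begin{equation}\label{eq:front}
\Bigl(1-\frac1p\Bigr)\sum_{i<k}(1-T_k+T_i)^p\le\Lambda+4p+2=\ell L-2\enspace.
\end{equation}

For $t\in[0,1]$, define $F(t)=\sum_{i:T_i\le t}(1-t+T_i)^p$. If this sum is non-empty, apply~\eqref{eq:front} to the largest $k$ with $T_k\le t$. The term of $k$ in $F(t)$ is at most $1$, and each other term is at most its value at time $T_k$. Thus, $(1-1/p)F(t)\le\ell L-1$ for every $t$.

On the other hand,
\[
F(1)+(p+1)\int_0^1F(t)\,dt=\sum_{i=1}^L\bigl(T_i^p+1-T_i^{p+1}\bigr)\ge L\enspace.
\]
Together, these bounds give $(1-1/p)L\le(p+2)(\ell L-1)$. This is impossible, because $(p+2)\ell=1-1/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmata~\ref{lem:plain},~\ref{lem:missed} and~\ref{lem:last}, with probability $1-o(1)$ the output $S$ is independent in the plain system and does not probe level $L$. In this case $D_L(S)>\Lambda$, and $|S_i|\le(1+\eta)s_i$ for every $i$. Therefore,
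\[
w(S)=\sum_{i=1}^L\frac{|S_i|}{s_i}\le(1+\eta)L-D_L(S)\le(1-\ell)L+4p+5\enspace.
\]
In all other cases $w(S)\le pL$. The error probabilities do not depend on $n$ or on the random bits that we fixed. Hence, for large $m$, the expected weight of the output is at most $(1-\ell)L+4p+6$.

By~\eqref{eq:opt}, the ratio of the algorithm is at least $p(L-1)/((1-\ell)L+4p+6)$. As $L$ grows, this expression tends to
\[
\frac p{1-\ell}=\frac{p^2(p+2)}{p^2+p+1}=p+\frac{p(p-1)}{p^2+p+1}\enspace.
\]
The theorem follows by fixing $L$ large enough in terms of $p$ and $\eps$.
\end{proof}

\appendix

\section{Independent phases and rounded weights}\label{app:reduction}

\begin{reduction}
At the cost of a factor $1+\eta$ in the ratio, we may assume that the elements choose their phases independently with prescribed probabilities, and that all weights are powers of $1+\eta$.
\end{reduction}
\begin{proof}
Let $q_1,q_2,\dots$ be the prescribed probabilities. In our case they sum to $J\delta+(J+1)r\theta=1$. Draw the lengths of the phases from the multinomial distribution with parameters $n$ and $(q_k)$. A fixed assignment of elements to phases, with lengths $(n_k)$, then occurs with probability
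\[
\frac{n!}{\prod_kn_k!}\prod_kq_k^{n_k}\cdot\frac{\prod_kn_k!}{n!}=\prod_kq_k^{n_k}\enspace,
\]
as required. Next, ignore the elements of weight zero, and round every other weight down to a power of $1+\eta$. This decreases the weight of each set by a factor of at most $1+\eta$.
\end{proof}

\section{Missing proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Let $\kappa=\lceil\theta^{-1}\ln(r(J+1)(p+1)/\eta)\rceil$. Consider one step of one seed, and condition on the contents of all earlier phases. Let $C$ be the set of elements that have not arrived and are addable to the current seed. Each of them belongs to the current sample independently, with probability at least $\theta$.

Call an element of $C$ an \emph{outlier} if it is strictly heavier than every element of $C$ in the sample. There can be $\kappa$ outliers only if the sample misses the $\kappa$ heaviest elements of $C$. This has probability at most $(1-\theta)^\kappa$. By a union bound, with probability at least $1-\eta/(p+1)$ every step has fewer than $\kappa$ outliers.

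Now let $e$ be flagged by a seed that was completed before $e$ arrived. The seed has fewer than $r$ picks of priority at least $w(e)$, since $e$ is addable to them. Hence, there is a step $t$ with $\lambda_{t-1}\ge w(e)>\lambda_t$, and $e$ belongs to the set $C$ of this step. A sampled element of $C$ with weight at least $w(e)$ would have had priority above $\lambda_t$. Thus, $e$ is an outlier of step $t$.

The step $t$ is determined by $w(e)$. It equals $1$ when $w(e)>\lambda_1$. Otherwise, $w(e)$ is a power of $1+\eta$ in the range $(\eta\lambda_1/r,\lambda_1]$. So, in each seed, at most $2+\lceil\log_{1+\eta}(r/\eta)\rceil$ steps contribute elements to the pool. We may therefore take
\[
M=(J+1)\bigl(2+\lceil\log_{1+\eta}(r/\eta)\rceil\bigr)\kappa=O\bigl(rp^2\eps^{-4}\log^2(2rp/\eps)\bigr)\enspace.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Let $X$ be a basis of $U$, and let $Y\subseteq U$ be independent. Let $c_i$ be the number of cells that $U_i$ meets. Whether $Y_i$ is thin, balanced or planted, we have
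\begin{equation}\label{eq:Y}
|Y_i|\le pc_i+\sigma_i\enspace.
\end{equation}

Let $k$ be the last level for which $X_k$ is not thin, or $0$ if there is none. Fix a level $i\ge k$, and let $e\in U_i\setminus X$. Adding $e$ to $X$ does not affect the earlier levels, nor whether level $i$ is loose. The parts of $X$ in later levels are thin, so they remain allowed. Since $X+e$ is dependent, $X_i+e$ must violate the condition of level $i$ itself.

We claim that $|X_i|\ge c_i+\sigma_i$ whenever $X_i\ne U_i$. There are two cases.
\begin{itemize}
\item Suppose $X_i$ is thin or planted. Adding an element from a cell that $X_i$ misses preserves both properties. Hence, $X_i$ meets all the $c_i$ cells. For $e\in U_i\setminus X$, the set $X_i+e$ is not thin, and so $|X_i|+1>c_i+\sigma_i$. The claim follows since $\sigma_i$ is an integer.
\item Otherwise, level $i$ is loose, and $X_i$ is a maximal balanced subset of $U_i$. Then $\sum_K(|X\cap K|-p)_+=\sigma_i$. Moreover, every block $K$ of level $i$ obeys $\min\{p,|X\cap K|\}=\min\{p,|U\cap K|\}$, and this is at least the number of cells of $K$ that $U$ meets. Summing over the blocks proves the claim.
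\end{itemize}

By~\eqref{eq:Y}, the claim implies $p|X_i|\ge|Y_i|+(p-1)\sigma_i$ when $X_i\ne U_i$. When $X_i=U_i$, we have $p|X_i|\ge|Y_i|+(p-1)|X_i|$ instead. In particular, $p|X_i|\ge|Y_i|$ for every level $i\ge k$, which finishes the proof if $k=0$.

If $k\ge1$, then $|X_k|>\sigma_k$ because $X_k$ is not thin. Thus, $p|X_k|\ge|Y_k|+(p-1)\sigma_k$ in both cases. The extra term pays for all the earlier levels, since
\[
\sum_{i<k}|Y_i|\le p\sum_{i<k}s_i\le\frac{ps_k}{3L-1}\le\frac{p\sigma_k}2\le(p-1)\sigma_k\enspace.
\]
Hence, $p|X|\ge|Y|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:missed}]
We use the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{M90}: the empirical distribution function of $N$ independent uniform variables deviates from the true one by more than $x$ with probability at most $2e^{-2Nx^2}$. Thus, except with probability $2Le^{-\eta^2m/2}$, every interval $I$ contains at most $(|I|+\eta)Bm_i$ arrivals from each level $i$.

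Fix such arrival times, a level $i$, and the cells of the earlier levels. Suppose level $i$ is probed. By Lemma~\ref{lem:oblivious}, the time $T_i$ and the sets $A_i(t)$ are now fixed, while the cells of level $i$ are still uniformly random.

Let $k\in\{0,\dots,L\}$ and $A=A_i(T_i+k\eta)$. By~\eqref{eq:c},
\[
|A|\le cn+(k+1)\eta Bm_i\le(k+2)\eta Bm_i\enspace.
\]
A given small cell of a block $K$ is a uniformly random $p$-subset of $K$. Since $p/B\le\eta$, it avoids $A$ with probability at least $(1-|A\cap K|/B-\eta)_+^p$. By convexity, the expected fraction of small cells that avoid $A$ is at least $(1-(k+3)\eta)_+^p$.

This fraction is an average of $m_i$ independent variables in $[0,1]$, one for each block. By Hoeffding's inequality, it falls more than $\eta$ below its expectation with probability at most $e^{-2\eta^2m}$. A union bound over $i$ and $k$ shows that, with probability $1-o(1)$, this never happens.

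Finally, given $t\in[T_i,1]$, take $k=\lceil(t-T_i)/\eta\rceil$. Then $A_i(t)\subseteq A$ and $k\eta\le t-T_i+\eta$. The fraction of small cells that avoid $A_i(t)$ is therefore at least
\[
(1-t+T_i-4\eta)_+^p-\eta\ge(1-t+T_i)^p-(4p+1)\eta\enspace.\qedhere
\]
\end{proof}

\end{document}
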